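\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}[1]{\left\langle #1\right\rangle}

\title{Cauchy-like matrices have no small cuts,\\ yet their permanents are subexponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ matrix such that $\big((x_i-y_j)A_{ij}\big)_{i,j}$ has rank $c$, for distinct $x_i$'s and distinct $y_j$'s.
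We compute the permanent of $A$ with $2^{O(\sqrt{cn})}$ arithmetic operations, although $A$ may have full rank across every cut.
This is a special case of an algorithm for a general class of dense tensor networks.
The same algorithm computes Hankel hyperdeterminants of any fixed even order with $2^{O(\sqrt n)}$ operations.
The square root in the general bound cannot be improved without a subexponential algorithm for all permanents.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n$ be distinct elements of a field of characteristic zero, and let $y_1,\dots,y_n$ be distinct elements of the same field.
A matrix $A$ has \emph{displacement rank} at most $c$ with respect to $x$ and $y$ if the matrix $\big((x_i-y_j)A_{ij}\big)_{i,j}$ has rank at most $c$.
Matrices of small displacement rank are called \emph{Cauchy-like}~\cite{GKO95}.
The Cauchy matrix $1/(x_i-y_j)$ has $c=1$.
Loewner matrices $(a_i-b_j)/(x_i-y_j)$ have $c\le 2$, as do the sine, Airy and Christoffel--Darboux kernels, and the case $x=y$ in general is that of the integrable kernels of~\cite{IIKS90}.

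Computing the permanent is $\#$P-hard~\cite{Val79}.
Ryser's $2^n\poly(n)$ bound~\cite{Rys63} was only recently improved to $(2-\varepsilon)^n$, by Curticapean~\cite{Cur26}.
Much faster algorithms exist for matrices of small rank~\cite{Bar96}, small treewidth~\cite{CP16} or small rank-width~\cite{Anw26}.
All three classes have balanced cuts of low rank.
The Cauchy matrix has none, since all of its minors are nonzero.
Its permanent happens to be easy, thanks to an identity of Borchardt~\cite{Bor57}, but we are not aware of a $2^{o(n)}$ bound even for $c=2$.
We show that every Cauchy-like matrix behaves as if it had the separators of a planar graph.

\begin{theorem}\label{mainthm}
Let $A$ be an $n\times n$ matrix of displacement rank at most $c\ge1$ with respect to $x$ and $y$.
Given $A$, $x$ and $y$, the permanent of $A$ can be computed with $2^{O(\sqrt{cn})}$ arithmetic operations.
\end{theorem}

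The bound is subexponential whenever $c=o(n)$, and for $c=n$ it covers all matrices.

Theorem~\ref{mainthm} follows from a statement about \emph{Cauchy networks}, which are defined in Section~\ref{prelim}.
Informally, these are tensor networks in which \emph{every} two sites are connected.
Each site $v$ has a position $z_v$, an integer budget $h_v$ that limits the size of its table, and a table that is otherwise arbitrary.
Sites interact through $c$ species of wires, whose weights are $1/(z_u-z_v)$ and its derivatives.

\begin{theorem}\label{netthm}
Given a Cauchy network with $c$ species and $N$ sites, and an integer $K\ge1$, the sum of the values of all sets of sites of total budget $K$ can be computed with $N^2\cdot 2^{O(\sqrt{cK})}$ arithmetic operations.
\end{theorem}

Taking $K=\sum_v h_v$ gives the value of the whole network.
Here are further consequences; $A_{S,T}$ denotes a submatrix.

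\begin{corollary}\label{apps}
The following can be computed with the stated numbers of arithmetic operations.
\begin{enumerate}
\item The permanent of $\big((x_i-y_j)^{-d}\big)_{i,j}$, with $2^{O(\sqrt{dn})}$, if no $x_i$ equals any $y_j$.
\item The sum $\sum_{|S|=|T|=k}\per A_{S,T}$ over weighted $k$-matchings, with $2^{O(\sqrt{ck})}\poly(n)$, if $A$ has displacement rank $c$ and no $x_i$ equals any $y_j$.
\item The sum $\sum_{|S|=k}\big(\prod_{u\in S}w_u\big)(\det A_{S,S})^p$, with $2^{O(p\sqrt{ck})}\poly(n)$, for any weights $w_u$ and any integer $p\geq 1$, if $A$ has displacement rank $c$ with $x=y$.
\item The sum of $\prod_u A_{u,\sigma(u)}$ over all Hamiltonian cycles $\sigma$, with $2^{O(\sqrt{cn})}$, if $A$ has displacement rank $c$ with $x=y$.
\item Any Hankel hyperdeterminant of order $2m$ and dimension $n$, with $2^{O(m\sqrt n)}$.
\end{enumerate}
\end{corollary}

For general matrices the sums in item~3 are hard already when $p=2$~\cite{OM20}.
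The quantities in item~5 are the partition functions of $\beta$-ensembles with $\beta=2m$ and an arbitrary measure.
They are determinants for $m=1$ and Pfaffians for $m=2$~\cite{LT03}.
For larger $m$ the best bound we know of is Barvinok's $2^{O(mn)}$, which holds for all hyperdeterminants~\cite{Bar95}.

\medskip
Our starting point is the paper of Zamir~\cite{Zam23}, which turns the gap in Jensen's inequality into a faster algorithm and ends by asking for better SAT algorithms.
The restart problem studied there was taken further by Scaman~\cite{Sca23}.
The SAT question changed in October 2026, when two preprints~\cite{Ope26,Ant26} announced that sparse formulas, and more generally tensor networks of size $n$, can be evaluated in time $2^{O(n/\sqrt{\log n})}$.
The natural next question is whether the exponent can be lowered by a \emph{polynomial} factor when there are no small cuts.
For SAT this would refute the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH90,MIT26}, and Majdoddin~\cite{Maj26} shows that a class of algorithms containing that of~\cite{Ant26} cannot do it.

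We do not settle that question, and we obtain no improvement for worst-case SAT.
What we prove is that the polynomial saving, all the way to a square root, is attainable for networks with Cauchy-like wiring.
These networks are dense, so the algorithms of~\cite{Ope26,Ant26} do not apply to them directly.
Section~\ref{sec:conclude} explains what would be needed to reach SAT.

The saving again comes from a gap in Jensen's inequality, this time for the square root.
A site with budget $h$ has $2^{O(\sqrt{ch})}$ states.
Keeping track of a set of sites separately costs an exponent of $\sum_v\sqrt{ch_v}$, whereas merging them into one site costs only $\sqrt{c\sum_v h_v}$.
We grow a single site that absorbs the others one at a time.
Its contribution is a rational function of its position, so it is determined by its poles, and each pole corresponds to absorbing one more site.

This step is classical in conformal field theory.
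Lemma~\ref{merge} below is the operator product expansion for free fields~\cite{Kac98}, and Lemma~\ref{poles} is a genus-zero form of the recursions used by Zhu~\cite{Zhu96}.
Spaces of bounded weight serve as approximate state spaces in quantum Hall computations~\cite{ZM12}, and the contraction algorithm of~\cite{Ope26} also enumerates ``modes'' of bounded total order (see~\cite{DL26}).
On its own the classical recursion gives nothing for the permanent, because it must remember which sites were absorbed, and this costs $2^N$.
Our contribution is Lemma~\ref{forget}, which shows that it suffices to remember the \emph{total budget} of the remaining sites, together with the resulting algorithms.
All proofs are given in full, and none relies on the 2026 preprints.

\subsection{Preliminaries}\label{prelim}

Throughout, $\F$ is a field of characteristic zero and $[n]=\{1,\dots,n\}$.

Fix $c$ \emph{species}, each declared \emph{even} or \emph{odd}.
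For every species $a$ and integer $i\ge 0$ we have a variable $\xi_{a,i}$ of \emph{weight} $i+1$.
Variables of odd species anticommute with one another, and in particular square to zero.
All other pairs of variables commute.
Odd species are needed only for items 3--5 of Corollary~\ref{apps}, so a reader interested in permanents may assume that there are none.

Let $\Lambda$ be the algebra of polynomials over $\F$ in these variables.
The weight of a monomial is the sum of the weights of its variables.
For $f\in\Lambda$, we write $\wt(f)$ for the largest weight of a monomial of $f$, and $\ct(f)$ for its constant term.
We call $f$ \emph{even} if each of its monomials contains an even number of odd variables.
Even polynomials commute with everything.

\begin{claim}\label{count}
There are at most $\exp\big(\pi\sqrt{2cK/3}\big)$ monomials of weight at most $K$.
\end{claim}
\begin{proof}
For every $\theta>0$, their number is at most $e^{\theta K}\prod_{j\ge1}(1-e^{-\theta j})^{-c}$.
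Moreover,
$$
-\sum_{j\ge1}\ln(1-e^{-\theta j})=\sum_{m\ge1}\frac{1}{m(e^{m\theta}-1)}\le\frac{\pi^2}{6\theta}.
$$
Take $\theta=\pi\sqrt{c/(6K)}$.
\end{proof}

For $z\ne z'$, let
$$
\kappa_{ij}(z,z'):=(-1)^i\binom{i+j}{i}\frac{1}{(z-z')^{i+j+1}}.
$$
This is the coefficient of $\alpha^i\beta^j$ in $1/\big((z+\alpha)-(z'+\beta)\big)$.
Hence $\kappa_{ij}(z,z')=-\kappa_{ji}(z',z)$, and as power series in $t$,
\begin{equation}\label{taylor}
\kappa_{il}(z+t,z')=\sum_{j\ge i}\binom{j}{i}t^{j-i}\kappa_{jl}(z,z').
\end{equation}

A \emph{coupling} is a matrix $B\in\F^{c\times c}$ that is antisymmetric on the even species, symmetric on the odd species, and zero between species of different parities.

Consider finitely many \emph{sites} $u$ with distinct positions $z_u$.
Give each site its own copy $\xi^u_{a,i}$ of the variables; odd variables anticommute across copies as well.
We write $f^u$ for $f\in\Lambda$ written in copy $u$, and $\partial^u_{a,i}$ for the left partial derivative with respect to $\xi^u_{a,i}$.
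For $u\neq v$ put
$$
D_{uv}:=\sum_{a,b}\sum_{i,j\ge0}B_{ab}\,\kappa_{ij}(z_u,z_v)\,\partial^v_{b,j}\,\partial^u_{a,i}.
$$
The symmetries of $B$ and $\kappa$ give $D_{uv}=D_{vu}$.
These operators commute with one another and lower the degree by two, so their exponentials act on polynomials as finite sums.

\begin{definition}[Value]
For a set $U$ of sites and even polynomials $f_u\in\Lambda$, define
$$
\val{\prod_{u\in U}f_u[z_u]}:=\ct\Bigg(\exp\Big(\sum_{\{u,v\}\subseteq U}D_{uv}\Big)\prod_{u\in U}f_u^u\Bigg).
$$
The value of the empty product is $1$.
\end{definition}

Expanding the exponential gives \emph{Wick's formula}.
The value of a product of variables is a sum over all perfect matchings of its factors.
A matched pair $\xi^u_{a,i},\xi^v_{b,j}$, appearing in this order, contributes $B_{ab}\kappa_{ij}(z_u,z_v)$ if $u\ne v$ and $0$ if $u=v$.
The contributions of the pairs are multiplied together, along with the sign of the permutation of odd factors that makes the matched pairs adjacent.

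\begin{definition}[Cauchy network]
A Cauchy network consists of $c$ species, a coupling $B$, and sites $v\in[N]$.
Each site has a position $z_v\in\F$, an integer budget $h_v\ge1$, and an even \emph{table} $f_v\in\Lambda$ with $\wt(f_v)\le h_v$.
The positions are distinct.
For $U\subseteq[N]$, write $h(U):=\sum_{v\in U}h_v$, and abbreviate $\prod_{v\in U}f_v[z_v]$ by $f_U$.
Let
$$
E_k:=\sum_{U\subseteq[N]:\ h(U)=k}\val{f_U}.
$$
\end{definition}

Theorem~\ref{netthm} asks for $E_K$.
Tables are given as lists of coefficients, and sites with $h_v>K$ may be discarded.

\section{Proof of Theorem~\ref{netthm}}

We start by describing what happens when two sites collide.

Let $s,f\in\Lambda$ be even.
Place $f$ at a site $v$, and place $s$ at an extra site $0$ with position $z_v+t$, where $t$ is an indeterminate.
Then $D_{0v}$ depends on the positions only through $t$, since $\kappa_{ij}(z_v+t,z_v)=(-1)^i\binom{i+j}{i}t^{-i-j-1}$.
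Let $\mu$ be the algebra homomorphism that substitutes
$$
\xi^0_{a,i}\ \longmapsto\ \sum_{j\ge i}\binom{j}{i}t^{j-i}\,\xi^v_{a,j}
$$
and fixes the variables of all other sites.
Define $Y_r(s,f)\in\Lambda$, for $r\in\mathbb{Z}$, by
$$
\mu\Big(\exp(D_{0v})\big(s^0f^v\big)\Big)=\sum_{r\in\mathbb{Z}}t^{-r}\,Y_r(s,f)^v .
$$
The argument of $\mu$ is a Laurent polynomial in $t$, so each $Y_r(s,f)$ is a polynomial.

\begin{lemma}\label{merge}
Let $s,f\in\Lambda$ be even.
\begin{enumerate}
\item Each $Y_r(s,f)$ is even, and each of its monomials has weight at most $\wt(s)+\wt(f)-r$.
In particular, $Y_r(s,f)=0$ for $r>\wt(s)+\wt(f)$.
\item For every set $W$ of sites other than $v$, the Laurent expansion at $w=z_v$ of the rational function $\val{s[w]\,f[z_v]\,f_W}$ is
$$
\sum_{r\in\mathbb{Z}}(w-z_v)^{-r}\val{Y_r(s,f)[z_v]\,f_W}.
$$
\item If $\wt(s)+\wt(f)\le K$, then all $Y_r(s,f)$ with $r\ge0$ can be computed with $2^{O(\sqrt{cK})}$ operations.
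\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Both $D_{0v}$ and $\mu$ preserve the parity of the number of odd variables.
Define the grade of a term to be its weight minus its exponent of $t$.
The substitution $\mu$ preserves the grade.
A term of $D_{0v}$ removes weight $i+j+2$ and multiplies by $t^{-i-j-1}$, so it lowers the grade by one.
Hence a monomial of $Y_r(s,f)$ of weight $g$ satisfies $g+r\le\wt(s)+\wt(f)$.

$(2)$ Put $w=z_v+t$ and work with formal Laurent series in $t$.
By the chain rule,
$$
\partial^v_{a,j}\circ\mu=\mu\circ\Big(\partial^v_{a,j}+\sum_{i\le j}\binom{j}{i}t^{j-i}\,\partial^0_{a,i}\Big),
$$
and $\partial^u_{b,l}$ commutes with $\mu$ for every $u\in W$.
Together with~\eqref{taylor}, this gives
$$
D_{vu}\circ\mu=\mu\circ(D_{vu}+D_{0u})\qquad\text{and}\qquad D_{uu'}\circ\mu=\mu\circ D_{uu'}\qquad\text{for }u,u'\in W.
$$
Let $\Delta$ be the sum of the operators $D$ over all pairs in $W\cup\{v\}$, and let $\Delta'$ be the sum over all pairs in $W\cup\{0,v\}$.
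We have shown that $\Delta\circ\mu=\mu\circ(\Delta'-D_{0v})$.
Since the operators $D$ commute, it follows that
$$
\exp(\Delta)\circ\mu\circ\exp(D_{0v})=\mu\circ\exp(\Delta').
$$
Apply both sides to $s^0f^v\prod_{u\in W}f_u^u$, and take the term that is constant in the variables $\xi$.
The left side gives the claimed series.
As $\mu$ does not change constant terms, the right side gives $\val{s[w]\,f[z_v]\,f_W}$.

$(3)$ To compute $\exp(D_{0v})(s^0f^v)$ we apply $D_{0v}$ at most $K/2$ times, and only $O(c^2K^2)$ of its terms are relevant.
All polynomials that arise have weight at most $K$ in two copies of the variables, and their exponents of $t$ lie in $[-K,0]$.
Since we only want $r\ge0$, when we apply $\mu$ to a monomial we may discard all powers of $t$ above $t^K$.
This takes at most $K$ multiplications of polynomials of weight at most $2K$.
By Claim~\ref{count}, every polynomial involved has $2^{O(\sqrt{cK})}$ terms.
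\end{proof}

\subsection{An algorithm that remembers the absorbed sites}

The next lemma moves a polynomial from an arbitrary position onto the sites of the network.

\begin{lemma}\label{poles}
For every even $s\in\Lambda$ and every $U\subseteq[N]$, we have the following identity of rational functions of $w$:
\begin{equation}\label{eq:poles}
\val{s[w]\,f_U}=\ct(s)\val{f_U}+\sum_{v\in U}\sum_{r\ge1}\frac{\val{Y_r(s,f_v)[z_v]\,f_{U\setminus\{v\}}}}{(w-z_v)^{r}}.
\end{equation}
\end{lemma}
\begin{proof}
In Wick's formula for the left side, $w$ appears only through factors $\kappa_{ij}(w,z_v)$ with $v\in U$.
Hence the only poles are at the points $z_v$.
Each term that comes from a nonconstant monomial of $s$ contains at least one such factor, and so it vanishes at infinity.
The value at infinity is therefore $\ct(s)\val{f_U}$.
A rational function that is finite at infinity equals its value there plus the sum of its polar parts, and Lemma~\ref{merge}(2) gives the polar parts.
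\end{proof}

Setting $w=z_u$ for some $u\notin U$ turns~\eqref{eq:poles} into a recurrence on $U$.
Passing from $U$ to $U\setminus\{v\}$ raises the weight of the moving polynomial by at most $h_v$, so that weight never has to exceed $K$.
This gives a first algorithm.

\begin{algorithm}[H]
\caption{}\label{algsubsets}
\begin{algorithmic}[1]
\Require{A Cauchy network, $K$.}
\For{$U\subseteq[N]$ with $h(U)\le K$, in order of increasing size}
\State If $U\neq\emptyset$, pick $u\in U$ and obtain $\val{f_U}=\val{f_u[z_u]\,f_{U\setminus\{u\}}}$ by linearity from stored values.
\For{$u\notin U$ and every even monomial $s$ of weight at most $K-h(U)$}
\State Compute $\val{s[z_u]\,f_U}$ by~\eqref{eq:poles} and store it.
\EndFor
\EndFor
\State\Return $\sum_{h(U)=K}\val{f_U}$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{algsubsets} uses $2^N N^2\cdot2^{O(\sqrt{cK})}$ operations.
It never stores a cut of the network, but the factor $2^N$ makes it slower than Ryser's formula.

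\subsection{An algorithm that forgets the absorbed sites}

To remove this factor, we sum~\eqref{eq:poles} over all sets $U$ of a given budget.
For $u\in[N]$ and even $s$, define
$$
\Psi^u_k(s):=\sum_{U\subseteq[N]\setminus\{u\}:\ h(U)=k}\val{s[z_u]\,f_U}.
$$
This is linear in $s$, and it is zero for $k<0$.

There is an apparent obstacle.
When the moving polynomial leaves $u$ and absorbs $v$, the remaining set must avoid both $u$ and $v$.
After more steps it must avoid every site visited so far.
We get around this by letting $u$ back into the sum.
The unwanted terms then have a pole at $w=z_u$.
But the constant coefficient of their Laurent expansion is again one of the quantities $\Psi^u$, with a smaller budget, so it can be subtracted.

\begin{lemma}\label{forget}
We have $E_0=1$.
For every $k\ge0$, every $u\in[N]$ and every even $s\in\Lambda$,
\begin{align}
k\,E_k&=\sum_{v\in[N]}h_v\,\Psi^v_{k-h_v}(f_v),\label{eq:E}\\
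\Psi^u_k(s)&=\ct(s)\,E_k+\sum_{v\ne u}\sum_{r\ge1}\frac{\Psi^v_{k-h_v}\big(Y_r(s,f_v)\big)}{(z_u-z_v)^r}-\Psi^u_{k-h_u}\big(Y_0(s,f_u)\big).\label{eq:Psi}
\end{align}
\end{lemma}
\begin{proof}
Only the empty set has budget $0$, so $E_0=1$.
The quantity $\Psi^v_{k-h_v}(f_v)$ is the sum of $\val{f_U}$ over the sets $U$ that have budget $k$ and contain $v$.
The right side of~\eqref{eq:E} thus counts each set of budget $k$ exactly $\sum_{v\in U}h_v=k$ times.

For~\eqref{eq:Psi}, consider the rational function
$$
\Phi(w):=\sum_{U\subseteq[N]:\ h(U)=k}\val{s[w]\,f_U},
$$
in which no site is excluded.
We compute the coefficient of $(w-z_u)^0$ in its Laurent expansion at $z_u$ in two ways.

First, sum~\eqref{eq:poles} over all $U$ of budget $k$.
For a fixed $v$, the set $U\setminus\{v\}$ ranges over all sets of budget $k-h_v$ that avoid $v$.
Hence
$$
\Phi(w)=\ct(s)\,E_k+\sum_{v\in[N]}\sum_{r\ge1}\frac{\Psi^v_{k-h_v}\big(Y_r(s,f_v)\big)}{(w-z_v)^r}.
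$$
The terms with $v=u$ are multiples of negative powers of $w-z_u$, so they do not contribute to the coefficient.
The other terms are regular at $z_u$.
The coefficient therefore equals
$$
\ct(s)\,E_k+\sum_{v\ne u}\sum_{r\ge1}\frac{\Psi^v_{k-h_v}\big(Y_r(s,f_v)\big)}{(z_u-z_v)^r}.
$$

Second, split the definition of $\Phi$ according to whether $u\in U$.
The sets that avoid $u$ give a function that is regular at $z_u$, where its value is $\Psi^u_k(s)$.
By Lemma~\ref{merge}(2), a set $U$ that contains $u$ contributes $\val{Y_0(s,f_u)[z_u]\,f_{U\setminus\{u\}}}$ to the coefficient.
The coefficient therefore also equals
$$
\Psi^u_k(s)+\Psi^u_{k-h_u}\big(Y_0(s,f_u)\big).
$$
Comparing the two expressions gives~\eqref{eq:Psi}.
\end{proof}

\begin{algorithm}[H]
\caption{}\label{algfinal}
\begin{algorithmic}[1]
\Require{A Cauchy network, $K$.}
\For{$k=0$ to $K$}
\State Set $E_k=1$ if $k=0$, and otherwise compute $E_k$ by~\eqref{eq:E}.
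\For{$u\in[N]$ and every even monomial $s$ of weight at most $K-k$}
\State Compute $\Psi^u_k(s)$ by~\eqref{eq:Psi} and store it.
\EndFor
\EndFor
\State\Return $E_K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{algfinal} computes $E_K$ with $N^2\cdot2^{O(\sqrt{cK})}$ arithmetic operations.
\end{theorem}
\begin{proof}
We first check that every value the algorithm needs is available.
In round $k$, both recurrences use values $\Psi^v_{k-h_v}(g)$, which vanish unless $h_v\le k$.
As $h_v\ge1$, these values belong to earlier rounds.
Round $k-h_v$ stored the values of all even monomials of weight at most $K-k+h_v$, so by linearity it suffices that $g$ be even and of at most this weight.

In~\eqref{eq:E} we have $g=f_v$, whose weight is at most $h_v\le K-k+h_v$.
In~\eqref{eq:Psi} we have $g=Y_r(s,f_v)$ with $r\ge0$.
By Lemma~\ref{merge}(1), this polynomial is even and its weight is at most $\wt(s)+h_v\le K-k+h_v$.
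Correctness now follows from Lemma~\ref{forget}.

By Claim~\ref{count}, the algorithm stores $N\cdot2^{O(\sqrt{cK})}$ values.
For each of them, and each site $v$ with $h_v\le k$, we have $\wt(s)+\wt(f_v)\le K$.
By Lemma~\ref{merge}(3), the polynomials $Y_r(s,f_v)$ with $r\ge0$ are then computed with $2^{O(\sqrt{cK})}$ operations.
At most $K+1$ of them are nonzero, and $\Psi$ is evaluated on each within the same bound.
\end{proof}

This proves Theorem~\ref{netthm}.
Over $\mathbb{Q}$ the numbers stay short.
By Wick's formula, every stored value is a polynomial of degree $O(K)$ in the entries of $B$, the coefficients of the tables, and the numbers $1/(z_u-z_v)$.
Its coefficients are integers whose absolute values sum to $2^{\poly(N,K,c)}$.
The bit complexity thus exceeds the number of arithmetic operations by a factor that is polynomial in $K$ and the input length.

\section{Proofs of Theorem~\ref{mainthm} and Corollary~\ref{apps}}\label{sec:apps}

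Suppose that $A$ has displacement rank at most $c$.
By Gaussian elimination, find numbers $p_{ia},q_{ja}$ such that
$$
(x_i-y_j)A_{ij}=\sum_{a=1}^c p_{ia}q_{ja}.
$$
A \emph{family} is a set of $2c$ species $1,\dots,c,\bar1,\dots,\bar c$ of one parity.
We set $B_{a\bar a}=1$, and we set $B_{\bar a a}=-1$ for an even family and $B_{\bar a a}=1$ for an odd family.
All other entries of $B$ are zero, including those between different families.
In each family, define
$$
R_i:=\sum_{a}p_{ia}\,\xi_{a,0},\qquad C_j:=\sum_a q_{ja}\,\xi_{\bar a,0}.
$$
In Wick's formula, a pair consisting of $R_i$ at position $x_i$ followed by $C_j$ at position $y_j\neq x_i$ contributes exactly $A_{ij}$.
A pair of two $R$'s, or of two $C$'s, contributes zero.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Use one even family, and create one site for each element of $\{x_1,\dots,x_n\}\cup\{y_1,\dots,y_n\}$.
\begin{itemize}
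\item A point $x_i$ that is not among the $y$'s gets the table $R_i$ and budget $1$.
\item A point $y_j$ that is not among the $x$'s gets the table $C_j$ and budget $1$.
\item A point $x_i=y_j$ gets the table $A_{ij}+R_iC_j$ and budget $2$.
\end{itemize}
The total budget is $2n$, so $E_{2n}$ is the value of the set of all sites.

Expand this value by Wick's formula.
A term selects the constant $A_{ij}$ at some of the sites of the third kind.
It matches each remaining $R_i$ with a remaining $C_j$ at a different site, and this pair contributes $A_{ij}$.
Such terms correspond bijectively to permutations $\sigma$, and the term of $\sigma$ is $\prod_iA_{i,\sigma(i)}$.
Hence $E_{2n}=\per A$, and we apply Theorem~\ref{netthm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{apps}]
$(1)$ Use one even family with $c=1$.
Place the table $(-1)^{d-1}\xi_{1,d-1}$, with budget $d$, at each $x_i$.
Place the table $\xi_{\bar1,0}$, with budget $1$, at each $y_j$.
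A matched pair contributes $(-1)^{d-1}\kappa_{d-1,0}(x_i,y_j)=(x_i-y_j)^{-d}$, so $E_{(d+1)n}$ is the permanent.

$(2)$ In the network of Theorem~\ref{mainthm}, all budgets are now $1$.
A set consisting of rows $S$ and columns $T$ has value $\per A_{S,T}$ if $|S|=|T|$, and value zero otherwise.
The sum is thus $E_{2k}$.

\medskip
For the next two items we have $x=y$, and the sites are $u\in[n]$ with $z_u=x_u$.
Let $A^\circ$ be $A$ with its diagonal replaced by zeros.
By Wick's formula, for every $T\subseteq[n]$,
\begin{equation}\label{eq:perdet}
\val{\prod_{u\in T}(R_uC_u)[z_u]}=
\begin{cases}
\per A^\circ_{T,T} & \text{in an even family,}\\
\det A^\circ_{T,T} & \text{in an odd family.}
\end{cases}
\end{equation}
Different families do not interact, and the products $R_uC_u$ are even.
So the value of a product of such expressions from different families is the product of their values.

$(3)$ Use $p$ odd families, distinguished by a superscript $l$.
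Give site $u$ the budget $2p$ and the table
$$
w_u\prod_{l=1}^p\big(A_{uu}+R^{(l)}_uC^{(l)}_u\big).
$$
By~\eqref{eq:perdet}, each family contributes to the value of a set $S$ the factor
$$
\sum_{T\subseteq S}\Big(\prod_{u\in S\setminus T}A_{uu}\Big)\det A^\circ_{T,T}=\det A_{S,S}.
$$
The required sum is therefore $E_{2pk}$.
There are $2pc$ species, so Theorem~\ref{netthm} gives the exponent $O\big(\sqrt{2pc\cdot2pk}\big)$.
The tables can be written out within the same bound.

$(4)$ Let $n\ge2$.
Use one even family $R,C$ and one odd family $R',C'$.
Give site $1$ the table $R_1C_1$, and give every other site $u$ the table $R_uC_u-R'_uC'_u$.
All budgets are $2$.
By~\eqref{eq:perdet},
$$
E_{2n}=\sum_{T\subseteq[n]\setminus\{1\}}(-1)^{|T|}\det A^\circ_{T,T}\cdot\per A^\circ_{[n]\setminus T,\,[n]\setminus T}.
$$
The factor $(-1)^{|T|}\det A^\circ_{T,T}$ is the sum over the cycle covers of $T$, with a sign $-1$ for each cycle.
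So in $E_{2n}$, a cycle cover of $[n]$ is counted with a factor $1-1$ for every cycle that avoids site $1$.
Only the Hamiltonian cycles remain.

$(5)$ The Hankel hyperdeterminant of the sequence $b_0,\dots,b_{2m(n-1)}$ is
$$
H:=\frac1{n!}\sum_{\sigma_1,\dots,\sigma_{2m}}\ \prod_{l=1}^{2m}\operatorname{sgn}(\sigma_l)\ \prod_{i=0}^{n-1}b_{\sigma_1(i)+\dots+\sigma_{2m}(i)},
$$
where the $\sigma_l$ range over the permutations of $\{0,\dots,n-1\}$.
Choose $N=2m(n-1)+1$ distinct points $z_u$.
Solve a Vandermonde system to find weights $w_u$ with $b_j=\sum_uw_uz_u^j$ for all $j<N$.
Substituting this into $H$, each sum over $\sigma_l$ becomes a Vandermonde determinant, and so
$$
H=\sum_{S\subseteq[N]:\ |S|=n}\Big(\prod_{u\in S}w_u\Big)\prod_{\substack{u,v\in S\\ u<v}}(z_u-z_v)^{2m}.
$$

Now let $A_{uv}:=\sum_{i=0}^{n-1}z_u^iz_v^{n-1-i}$.
Then $(z_u-z_v)A_{uv}=z_u^n-z_v^n$, so $A$ has displacement rank at most $2$.
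For $|S|=n$, the matrix $A_{S,S}$ is a Vandermonde matrix times the transpose of its column reversal.
Hence
$$
\det A_{S,S}=(-1)^{\binom n2}\prod_{\substack{u,v\in S\\u<v}}(z_u-z_v)^2.
$$
Apply item~3 with $p=m$ and $k=n$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclude}

We have computed permanents of displacement rank $c$ with $2^{O(\sqrt{cn})}$ operations.
The same method evaluates every Cauchy network in time exponential in the square root of its total budget, regardless of the ranks of its cuts.

Since every matrix has displacement rank at most its order, padding shows that the problem in Theorem~\ref{mainthm} is $\#$P-hard when $c=n^{\varepsilon}$, for any fixed $\varepsilon>0$.
We do not know whether it is $\#$P-hard for some constant $c$.
Cauchy networks with two species, on the other hand, already express all permanents.

\begin{claim}\label{universal}
For every $n\times n$ matrix $M$, one can construct in polynomial time a Cauchy network with two species and total budget $n^2+n$ whose value is $\per M$.
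\end{claim}
\begin{proof}
Choose $2n$ distinct points $x_1,\dots,x_n,y_1,\dots,y_n$, and use one even family with $c=1$.
Place $\xi_{\bar1,0}$, with budget $1$, at each $y_j$.
At $x_i$ place $\sum_{d=1}^{n}(-1)^{d-1}a_{id}\,\xi_{1,d-1}$, with budget $n$.
The pair $(x_i,y_j)$ then contributes $\sum_{d=1}^n a_{id}(x_i-y_j)^{-d}$.
For a fixed $i$, the $n$ numbers $(x_i-y_j)^{-1}$ are distinct and nonzero.
So a Vandermonde system determines coefficients $a_{id}$ for which this contribution equals $M_{ij}$ for every $j$.
\end{proof}

In particular, a bound of $2^{o(\sqrt K)}$ in Theorem~\ref{netthm}, even for two species, would compute every permanent with $2^{o(n)}$ operations.

\subsection{Considering SAT}

A 3-CNF formula with $m$ clauses can be converted to an integer matrix of order $O(m)$ whose permanent determines the number of satisfying assignments~\cite{Val79,DHMTW14}.
By Claim~\ref{universal}, it can therefore be encoded as a Cauchy network with $cK=O(m^2)$.
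On this encoding our algorithm takes time $2^{O(m)}$, which is no improvement.

The encoding is exactly at the threshold, however.
By Theorem~\ref{netthm}, any polynomial-time encoding over $\mathbb{Q}$ with $cK=O(m^{2-\varepsilon})$ would solve 3-SAT in time $2^{O(m^{1-\varepsilon/2})}$ and refute the Satisfiability Hypothesis.
Claim~\ref{universal} spends $\Theta(m^2)$ on describing an arbitrary dense matrix, while the matrices that come from formulas have only $O(m)$ nonzero entries.
It also uses only linear tables, while Theorem~\ref{netthm} allows arbitrary ones.
Does either freedom lead to a subquadratic encoding?

\begin{thebibliography}{DHM{+}14}

\bibitem[Ant26]{Ant26}
Anthropic.
\newblock A $2^{o(n)}$ time algorithm for 3-SAT.
\newblock Preprint, October 2026.

\bibitem[Anw26]{Anw26}
M.~Fazeel Anwar.
\newblock Closed formulas for the permanents of structured matrices.
\newblock arXiv:2611.17812, 2026.

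\bibitem[Bar95]{Bar95}
Alexander Barvinok.
\newblock New algorithms for linear $k$-matroid intersection and matroid $k$-parity problems.
\newblock {\em Mathematical Programming}, 69, 1995.

\bibitem[Bar96]{Bar96}
Alexander Barvinok.
\newblock Two algorithmic results for the traveling salesman problem.
\newblock {\em Mathematics of Operations Research}, 21, 1996.

\bibitem[Bor57]{Bor57}
Carl~W. Borchardt.
\newblock Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden Function.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 53, 1857.

\bibitem[CP16]{CP16}
Diego Cifuentes and Pablo~A. Parrilo.
\newblock An efficient tree decomposition method for permanents and mixed discriminants.
\newblock {\em Linear Algebra and its Applications}, 493, 2016.

\bibitem[Cur26]{Cur26}
Radu Curticapean.
\newblock Get permanent results faster by counting stars.
\newblock arXiv:2611.03636, 2026.

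\bibitem[DHM{+}14]{DHMTW14}
Holger Dell, Thore Husfeldt, D\'aniel Marx, Nina Taslaman, and Martin Wahl\'en.
\newblock Exponential time complexity of the permanent and the Tutte polynomial.
\newblock {\em ACM Transactions on Algorithms}, 10(4), 2014.

\bibitem[DL26]{DL26}
Fabio Dias and Yvens Lima.
\newblock Limits and constants of OpenAI's claimed ETH refutation.
\newblock arXiv:2611.00517, 2026.

\bibitem[GKO95]{GKO95}
Israel Gohberg, Thomas Kailath, and Vadim Olshevsky.
\newblock Fast Gaussian elimination with partial pivoting for matrices with displacement structure.
\newblock {\em Mathematics of Computation}, 64, 1995.

\bibitem[IIKS90]{IIKS90}
A.~R. Its, A.~G. Izergin, V.~E. Korepin, and N.~A. Slavnov.
\newblock Differential equations for quantum correlation functions.
\newblock {\em International Journal of Modern Physics B}, 4, 1990.

\bibitem[Kac98]{Kac98}
Victor Kac.
\newblock {\em Vertex Algebras for Beginners}.
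\newblock American Mathematical Society, second edition, 1998.

\bibitem[LT03]{LT03}
Jean-Gabriel Luque and Jean-Yves Thibon.
\newblock Hankel hyperdeterminants and Selberg integrals.
\newblock {\em Journal of Physics A}, 36, 2003.

\bibitem[Maj26]{Maj26}
Ruhollah Majdoddin.
\newblock Lowered crossover points of Anthropic's subexponential 3-SAT algorithm.
\newblock arXiv:2610.41622, 2026.

\bibitem[MIT26]{MIT26}
MIT Hardness Group, Josh Brunner, Erik~D. Demaine, Fabian Frei, Timothy Gomez, Markus Hecher, Jeffery Li, and Jayson Lynch.
\newblock ETH is dead, long live SH.
\newblock arXiv:2611.02650, 2026.

\bibitem[OM20]{OM20}
Naoto Ohsaka and Tatsuya Matsuoka.
\newblock On the (in)tractability of computing normalizing constants for the product of determinantal point processes.
\newblock In {\em ICML}, 2020.

\bibitem[Ope26]{Ope26}
OpenAI.
\newblock The Exponential Time Hypothesis is false.
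\newblock Preprint, October 2026.

\bibitem[Rys63]{Rys63}
Herbert~J. Ryser.
\newblock {\em Combinatorial Mathematics}.
\newblock Mathematical Association of America, 1963.

\bibitem[Sca23]{Sca23}
Kevin Scaman.
\newblock Black-box acceleration of Las Vegas algorithms and algorithmic reverse Jensen's inequalities.
\newblock arXiv:2304.11017, 2023.

\bibitem[SH90]{SH90}
Richard~E. Stearns and Harry~B. Hunt~III.
\newblock Power indices and easier hard problems.
\newblock {\em Mathematical Systems Theory}, 23, 1990.

\bibitem[Val79]{Val79}
Leslie~G. Valiant.
\newblock The complexity of computing the permanent.
\newblock {\em Theoretical Computer Science}, 8(2), 1979.

\bibitem[Zam22]{Zam23}
Or~Zamir.
\newblock The wrong direction of Jensen's inequality is algorithmically right.
\newblock arXiv:2211.08563, 2022.

\bibitem[Zhu96]{Zhu96}
Yongchang Zhu.
\newblock Modular invariance of characters of vertex operator algebras.
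\newblock {\em Journal of the American Mathematical Society}, 9, 1996.

\bibitem[ZM12]{ZM12}
Michael~P. Zaletel and Roger S.~K. Mong.
\newblock Exact matrix product states for quantum Hall wave functions.
\newblock {\em Physical Review B}, 86, 2012.

\end{thebibliography}

\end{document}
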